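\documentclass[conference]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem,braket}

\newtheorem{thm}{Theorem}
\newtheorem{rul}{Rule}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\ketbra[2]{\ket{#1}\!\!\bra{#2}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Ex{\mathbb{E}}
\newcommand\Cost{\mathsf{C}}
\newcommand\Dist{\mathsf{D}}

\begin{document}

\title{A Schmidt Normal Form \\ for Qubit Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two parties, the Schmidt decomposition gives a normal form for pure states whose entropy is their exact price in EPR pairs. For $n$ parties, the entropies across bipartite cuts give lower bounds on the price in GHZ states, but the known general upper bounds in terms of these entropies lose a factor of order $n$.

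We prove that, for qubits, bipartite entanglement controls multipartite entanglement up to a logarithm. Let $\Phi$ be the entanglement entropy of an $n$-qubit pure state, averaged over all cuts. We give an explicit procedure that finds an adaptive product basis in which the state has mean Hamming weight at most $11\Phi$, and Shannon entropy at most $11\Phi\log(n/\Phi)$; the latter bound is optimal up to the constant. It follows that the asymptotic cost of the state in GHZ states, under local operations and classical communication, lies between $\Phi$ and $11\Phi\log(n/\Phi)$, and that the state is approximated by a ZW diagram of size $n^{O(1+\Phi/\varepsilon)}$. We derive a general lower bound on GHZ distillation from the same normal form. Finally, we determine the GHZ yield of the $n$-qubit W state within a factor of two, and raise the known rate for three qubits from $0.643$ to $0.688$.
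\end{abstract}

\section{Introduction}

When two users share a pure quantum state, one number tells them what it is good for. The Schmidt decomposition writes the state as a sum of orthogonal product terms. The entropy of the weights is both the number of EPR pairs needed to make the state, and the number that can be extracted from it \cite{bbps}.

With more users, there is in general no Schmidt decomposition, and the states split into infinitely many inequivalent kinds \cite{dvc}. One response has been to build all states from a few standard ones. Coecke and Kissinger proposed the GHZ and W states for this role \cite{ck}, and Hadzihasanovic axiomatised their interaction in the ZW calculus \cite{zw}, with the aim of reading the communicational properties of a state off its diagram.

The normal form of that calculus, however, has one branch for each non-zero amplitude. As its author observes, it says no more than the list of amplitudes does: a state with very little entanglement may have a normal form of exponential size. This leaves the following problem:
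\begin{itemize}
\item \emph{find a normal form for $n$-qubit states whose size is governed by their entanglement, and which tells how they can be traded for GHZ states.}
\end{itemize}

There is an evident candidate for the governing quantity. Every division of the users into two groups, or \emph{cut}, has an entanglement entropy, and no protocol can prepare the state from fewer GHZ states than this. The question is whether these bipartite obstructions are roughly the only ones.

Previous results do not say. Teleporting the qubits one at a time costs the sum of their entropies, and the general bounds of Streltsov, Meignant and Eisert are of this kind \cite{sme}; they can exceed every cut entropy by a factor of order $n$. Bravyi proposed to measure entanglement by the least Shannon entropy of a state in a product basis \cite{bravyi}, and Jiang, Chen and Ye studied the version in which each basis may depend on earlier outcomes \cite{jcy}. Yang and Jeong showed that the first of these bounds the GHZ cost \cite{yj}. Cut entropies bound such quantities from below, but we know of no earlier converse that avoids the factor $n$.

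The opposite conversion is in a similar state. Entanglement combing extracts GHZ states from every connected state, but at a rate of at most $1/(n-1)$ \cite{sme}. The protocols of Vrana and Christandl \cite{vc}, and of Salek and Winter \cite{sw}, can do better, if suitable measurements are supplied. For the three-qubit W state, the best published rate that we know is the $0.643$ obtained by Smolin, Verstraete and Winter in 2005 \cite{svw}.

In this paper, we show that for qubits the bipartite obstructions are the only ones, up to a logarithm. Let $\Phi$ be the average entropy of an entangled $n$-qubit pure state across a uniformly random cut, let $\mu$ be the least entropy across a proper cut, and put
\begin{equation}\label{eq:lambda}
\Lambda := 11\,\Phi\log(n/\Phi).
\end{equation}
We prove that
\begin{itemize}
\item the state has entropy at most $\Lambda$ in an adaptive product basis, and this is optimal up to the constant (Theorem~\ref{thm:normal}, Proposition~\ref{prop:tight});
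\item its GHZ cost lies between $\Phi$ and $\Lambda$ (Theorem~\ref{thm:cost});
\item its GHZ yield lies between $\mu^2/(6\Lambda)$ and $\mu$ (Theorem~\ref{thm:yield}).
\end{itemize}
For $\Phi\geq 1/n$, the two bounds on the cost differ by a factor of at most $22\log n$. In particular, every state with Schmidt rank polynomial in $n$ across all cuts costs $O(\log^2 n)$ GHZ states. We also show that the $n$-qubit W state yields GHZ states at more than half the rate allowed by its entropy (Theorem~\ref{thm:w}).

The normal form rests on one observation. Split the partners of a qubit into two groups. Either the first group knows the value of the qubit in its eigenbasis, or the second knows something about its phase. In both cases, there is a measurement of the qubit which is nearly deterministic when the qubit is nearly pure, and which still lowers $\Phi$ in proportion to its impurity. So $\Phi$ can be used as a potential, to pay for a qubit-by-qubit normalisation.

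\subsubsection*{Background}
We assume the basic facts on entropy and fidelity, as found in \cite{wilde}. The coding theorems that we quote are stated in Section~\ref{sec:language}. The ZW calculus is only needed in Corollary~\ref{cor:diagram}. Logarithms are in base 2, and $h$ is the binary entropy function.

\section{The language}\label{sec:language}

Let $\psi$ be a pure state of $n$ qubits, each held by a different party. For a set $Q$ of parties, $\rho_Q$ is the reduced state, and $S(Q)$ its von Neumann entropy. We define
\begin{equation*}
\Phi(\psi) := 2^{-n}\sum_{Q\subseteq[n]} S(Q), \qquad
\mu(\psi) := \min_{\emptyset\neq Q\subsetneq[n]} S(Q).
\end{equation*}
Since $S(Q)\leq|Q|$, we have $\Phi\leq n/2$. Only product states have $\Phi=0$; for them, we set $\Lambda=0$.

A \emph{measurement} by party $j$ is a finite family of local operators $K_x$ with $\sum_x K_x^\dagger K_x=I$. It has outcome $x$ with some probability $p_x$, leaving a normalised pure state $\psi_x$. The information that it carries about a set $Q$, not containing $j$, is
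\begin{equation}\label{eq:chi}
\chi(Q) := S(\rho_Q)-\sum_x p_xS(\rho_Q^x)=\sum_x p_x\,S(\rho_Q^x\,\|\,\rho_Q),
\end{equation}
where $\rho^x_Q$ is the reduced state of $\psi_x$, and $S(\cdot\|\cdot)$ is the relative entropy. When a qubit is measured in an orthonormal basis, we discard it.

\begin{dfn}
Fix an order of the qubits. A \emph{tree} assigns an orthonormal basis $(b^y_0,b^y_1)$ of $\mathbb{C}^2$ to each binary string $y$ of length less than $n$. Its \emph{leaves} are the product vectors
\begin{equation*}
b_x := b_{x_1}\otimes b^{x_1}_{x_2}\otimes\cdots\otimes b^{x_1\ldots x_{n-1}}_{x_n}, \qquad x\in\{0,1\}^n.
\end{equation*}
\end{dfn}

The leaves form an orthonormal basis. After adjusting the phases of the bases at the last level, we can write
\begin{equation}\label{eq:form}
\psi=\sum_x\sqrt{p_x}\;b_x ,
\end{equation}
where $p$ is the distribution of the outcomes when the qubits are measured in order, following the tree. For $n=2$, the Schmidt decomposition is of this form.

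Let $c_j$ be the expected entropy of the $j$th qubit, in the state left by the first $j-1$ measurements. The outcome of a measurement in an orthonormal basis has at least the entropy of the measured system, so the chain rule gives
\begin{equation}\label{eq:chain}
\textstyle\sum_j c_j\leq H(p).
\end{equation}

We compare states under local operations and classical communication (LOCC). To hold a state \emph{at rate} $r$ is to hold $\lfloor rN\rfloor$ copies of it, with $N\to\infty$. Conversions are allowed a vanishing error, and an arbitrarily small loss in the rates; they can be composed and run in parallel. The GHZ state is always $(\ket{0\ldots0}+\ket{1\ldots1})/\sqrt2$, on all $n$ parties.

\begin{dfn}
The \emph{cost} $\Cost(\psi)$ is the least rate of GHZ states that can be converted into $\psi$ at rate 1. The \emph{yield} $\Dist(\psi)$ is the greatest rate of GHZ states that can be obtained from $\psi$ at rate 1.
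\end{dfn}

Grouping the parties in two, the bipartite theory \cite{bbps} gives
\begin{equation}\label{eq:cuts}
\Cost(\psi)\geq\max_Q S(Q)\geq\Phi(\psi), \qquad \Dist(\psi)\leq\mu(\psi).
\end{equation}

We will use three coding theorems, all of them only for the yield.
\begin{itemize}
\item \emph{Merging} \cite{how}. A party can transfer its system $A$ to a party holding $B$, preserving the global pure state, by LOCC and EPR pairs between the two at rate $\max\{0,\,S(AB)-S(B)\}$.
\item \emph{Assistance} \cite{svw,how}. From $\psi$ at rate 1, any two given parties can obtain EPR pairs at rate $\mu(\psi)$, with the help of the others.
\item \emph{Random coding} \cite{holevo,schwest}. Let $(p_x,\rho^x)$ be an ensemble with Holevo information $\chi$, and let $R<\chi$. If $\lfloor2^{NR}\rfloor$ words are drawn independently from $p^{\otimes N}$, there are measurements which identify a word from the corresponding product state, with expected average error tending to 0.
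\end{itemize}

\section{The rules}

We use three rules. The first chooses the basis in which to measure one qubit, and is the new ingredient. The other two turn measurements into conversions from, and to, GHZ states.

Let $A$ be a qubit of $\psi$, with Schmidt decomposition
\begin{equation*}
\psi=\sqrt{1-\delta}\,\ket0 u_0+\sqrt\delta\,\ket1u_1, \qquad \delta\leq 1/2,
\end{equation*}
and let $\Delta:=\det\rho_A=\delta(1-\delta)$. With $\omega=e^{2\pi i/3}$, put
\begin{equation*}
v_k:=\omega^k\sqrt\delta\,\ket0+\sqrt{1-\delta}\,\ket1, \qquad k=0,1,2 .
\end{equation*}
We consider four bases of $A$: the eigenbasis $(\ket0,\ket1)$, and the three \emph{tilted} bases $(v_k^\perp,v_k)$. We write $\chi_Z$ and $\chi_k$ for the corresponding quantities (\ref{eq:chi}). Since
\begin{equation}\label{eq:tilt}
\braket{v_k|\psi}=\sqrt\Delta\,(\omega^{-k}u_0+u_1),
\end{equation}
outcome 1 has probability $2\Delta$ in a tilted basis. In the eigenbasis, it has probability $\delta\leq2\Delta$.

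\begin{lem}[Complementarity]\label{lem:comp}
For every partition of the remaining qubits into two sets $B$ and $E$, possibly empty,
\begin{equation*}
\chi_Z(E)+\sum_{k=0}^2\chi_k(B)\;\geq\;\frac{6\log e}{11}\,\Delta .
\end{equation*}
\end{lem}
\begin{proof}
We may assume $\delta>0$. Within this proof, entropies are in nats, so that Pinsker's inequality reads $S(\rho\|\sigma)\geq\frac12\|\rho-\sigma\|_1^2$.

Let $\rho^0$, $\rho^1$ denote the marginals of $u_0$, $u_1$, and put
\begin{equation*}
K:=\tr_E\ketbra{u_0}{u_1}, \qquad F:=\|K\|_1 .
\end{equation*}
By Uhlmann's theorem, $F$ is the root fidelity of $\rho^0_E$ and $\rho^1_E$. Hence $\|\rho_E^0-\rho_E^1\|_1\geq2(1-F)$, by the Fuchs--van de Graaf inequality. As $\rho_E=(1-\delta)\rho_E^0+\delta\rho_E^1$, Pinsker's inequality gives
\begin{align*}
\chi_Z(E)&\geq\tfrac12\big((1-\delta)\delta^2+\delta(1-\delta)^2\big)\,\|\rho_E^0-\rho_E^1\|_1^2\\
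&\geq2\Delta(1-F)^2 .
\end{align*}

By (\ref{eq:tilt}), outcome 1 of the $k$th tilted basis leaves $B$ in the state
\begin{equation*}
\tau_k=\tfrac12\big(\rho_B^0+\rho_B^1+\omega^{-k}K+\omega^kK^\dagger\big).
\end{equation*}
Therefore $\sum_k\omega^k(\tau_k-\rho_B)=\frac32K$. By the triangle and Cauchy--Schwarz inequalities,
\begin{equation*}
\textstyle\sum_k\|\tau_k-\rho_B\|_1^2\geq\frac34F^2 .
\end{equation*}
Keeping only outcome 1 in (\ref{eq:chi}), we have $\chi_k(B)\geq\Delta\|\tau_k-\rho_B\|_1^2$. In total, the left-hand side of the claim is at least
\begin{equation*}
\Delta\big(2(1-F)^2+\tfrac34F^2\big)\geq\tfrac6{11}\Delta ,
\end{equation*}
where the minimum is attained at $F=8/11$. Converting to bits completes the proof.
\end{proof}

\begin{remark}
The trade-off in $F$ is the familiar one between which-way information and interference \cite{englert}. The point of the tilt is that it detects the interference at a low price. An equatorial basis would also detect it, but its outcome would have a full bit of entropy, however small $\delta$ is.
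\end{remark}

\begin{rul}[Descent]\label{rul:descent}
Every qubit $A$ of $\psi$ has an orthonormal basis in which
\begin{equation*}
p_1\leq\frac12 \quad\text{and}\quad p_1\leq11\Big(\Phi(\psi)-\sum_{x\in\{0,1\}}p_x\Phi(\psi_x)\Big).
\end{equation*}
\end{rul}
\begin{proof}
Complementary sets have the same entropy. So $\Phi(\psi)$ is also the average of $S(Q)$ over the sets $Q$ that do not contain $A$. These are exactly the sets that occur in the definition of $\Phi(\psi_x)$. Hence, for any basis of $A$,
\begin{equation*}
\Phi(\psi)-\sum_xp_x\Phi(\psi_x)=\Ex_Q\,\chi(Q),
\end{equation*}
with $Q$ a uniformly random subset of the other qubits.

Average Lemma~\ref{lem:comp} over all partitions $(B,E)$. Both $B$ and $E$ are uniformly random subsets, and the four bases do not depend on the partition. Thus the four decreases of $\Phi$ add up to at least $\frac6{11}\Delta\log e$, and one of them is at least
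\begin{equation*}
\tfrac3{22}\Delta\log e\geq\tfrac2{11}\Delta .
\end{equation*}
In that basis, as in all four, $p_1\leq2\Delta\leq1/2$.
\end{proof}

\begin{remark}
Paying for successive measurements with an entropic potential is the method of Brand\~ao and Harrow \cite{bh}, who use it to make small sets of systems nearly uncorrelated. Here, the potential pays for the entropy of the outcomes themselves, until every qubit has been measured.
\end{remark}

\begin{rul}[Unwinding]\label{rul:unwind}
Let $(b_x)$ be the leaves of a tree. Any state $\sum_x\alpha_xb_x$ with at most $2^k$ non-zero coefficients can be prepared exactly, by LOCC, from $k$ GHZ states.
\end{rul}
\begin{proof}
Index the non-zero coefficients by elements $w$ of $\mathbb{Z}_2^k$, padding with zeros. The parties start from $2^{-k/2}\sum_w\ket w^{\otimes n}$. One of them performs the measurement with operators $\sum_w\alpha_{w+s}\ketbra ww$, for $s\in\mathbb{Z}_2^k$, and announces $s$. After a local relabelling, they hold $\sum_x\alpha_x\ket x^{\otimes n}$.

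Each party now has a copy of each bit $x_j$. Call party $j$'s copy of $x_j$ the \emph{original}. Any other copy can be erased, as long as the original is intact: its holder measures it in the basis $\ket\pm$, which multiplies the branch $x$ by a known sign $(\pm1)^{x_j}$, and party $j$ cancels the sign.

First, each party $i$ erases its copies of the bits $x_j$ with $j>i$. Then, for $j=n,n-1,\ldots,1$, party $j$ applies the unitary
\begin{equation*}
\ket{x_j}\mapsto b_{x_j}^{x_1\ldots x_{j-1}}
\end{equation*}
to its original, controlled by its copies of $x_1,\ldots,x_{j-1}$, and erases those copies. The originals of these bits are still intact at that point. In the end, the branch $x$ has become $b_x$.
\end{proof}

\begin{remark}
For a basis that is not adaptive, this is in substance the preparation used in \cite{yj}. Adaptivity only constrains the order of the erasures.
\end{remark}

The last rule is the coherent measurement protocol of \cite{svw}, for any number of parties. We include the proof, since we need the post-measurement states to remain available.

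\begin{rul}[Harvesting]\label{rul:harvest}
Suppose that the parties hold finitely many pure states $\psi^a$, of any finite local dimensions, at rates $r_a$. Let one party $j$ choose a measurement for each of them, with outcomes $(p^a_x,\psi^a_x)$ and informations $\chi^a$. Then the parties can obtain GHZ states at rate
\begin{equation*}
\min_{i\neq j}\sum_ar_a\,\chi^a(\{i\}),
\end{equation*}
together with all the states $\psi_x^a$, at rates $r_ap_x^a$.
\end{rul}
\begin{proof}
Approximating the rates by rationals, and taking tensor products, it suffices to treat one state at rate 1. Assume that the minimum is positive, for otherwise party $j$ simply measures. Let $R$ be any smaller positive number, and $M=\lfloor2^{NR}\rfloor$.

Party $j$ performs its measurement coherently on $N$ copies. This gives $\sum_z\sqrt{p(z)}\ket z\psi_z$, where $z$ ranges over the words of length $N$ with positive probability, and $\psi_z$ is the product of the corresponding states.

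For each codebook $c=(c_1,\ldots,c_M)$ of such words, let $P(c)=\prod_wp(c_w)$, and
\begin{equation*}
L_c:=\sum_{w=1}^M\sqrt{\frac{P(c)}{M\,p(c_w)}}\;\ketbra w{c_w}.
\end{equation*}
These operators satisfy $\sum_cL_c^\dagger L_c=I$. Party $j$ measures them and announces $c$, which occurs with probability $P(c)$, and leaves the state $M^{-1/2}\sum_w\ket w\psi_{c_w}$.

By random coding, with probability tending to 1, every other party has a POVM $(\Pi_w)$ which identifies $w$ with average error $\eta\to0$. It applies the isometry $\sum_w\ket w\otimes\sqrt{\Pi_w}$. Since $\sqrt{\Pi_w}\geq\Pi_w$, the result has overlap at least $1-\eta$ with the state in which that party has received a perfect copy of $w$. The errors of the parties add in norm. Up to a vanishing error, they now hold
\begin{equation*}
M^{-1/2}\sum_w\ket w^{\otimes n}\psi_{c_w}.
\end{equation*}

Party $j$ measures and announces the type of $c_w$, that is, the number $N_x$ of occurrences of each letter $x$. There are polynomially many types. So, with probability tending to 1, the $N_x/N$ are close to $p_x$, and $M/\mathrm{poly}(N)$ values of $w$ survive, with equal amplitudes.

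Finally, controlled by $w$, every party permutes its $N$ systems so as to sort the word $c_w$. This turns $\psi_{c_w}$ into $\bigotimes_x\psi_x^{\otimes N_x}$, which does not depend on $w$. What is left on the registers $w$ is a GHZ state with $M/\mathrm{poly}(N)$ levels. By the measurement in the first paragraph of the proof of Rule~\ref{rul:unwind}, with shifts modulo the number of levels, it gives $NR-o(N)$ qubit GHZ states.
\end{proof}

\section{The normal form}

Fix an order of the qubits. We \emph{normalise} $\psi$ by applying Rule~\ref{rul:descent} to the first qubit, and recursively to the next qubit of each of the states $\psi_0$, $\psi_1$. Ties are broken by a fixed convention, depending only on the state and the qubit; on branches of probability zero, the bases are arbitrary. We call the resulting expression (\ref{eq:form}) the \emph{normal form} of $\psi$.

\begin{thm}\label{thm:normal}
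For every $n$-qubit pure state, and every order of its qubits, the normal form satisfies
\begin{equation*}
\sum_xp_x\,|x|\leq11\,\Phi \quad\text{and}\quad H(p)\leq\Lambda ,
\end{equation*}
where $|x|$ is the number of 1s in $x$.
\end{thm}
\begin{proof}
Let $\Phi_j$ be the expected value of $\Phi$ on the state left after $j$ measurements, so that $\Phi_0=\Phi$ and $\Phi_n=0$. By Rule~\ref{rul:descent},
\begin{equation*}
\Pr[x_j=1]\leq11(\Phi_{j-1}-\Phi_j).
\end{equation*}
Summing over $j$ proves the first claim, and settles the case $\Phi=0$.

Let $q$ be the average of $\Pr[x_j=1]$ over $j$. Then $q\leq1/2$ and $q\leq11\Phi/n$. By subadditivity and concavity, $H(p)\leq n\,h(q)$.

If $11\Phi/n\leq1/2$, the bound $h(t)\leq t\log(e/t)$ gives
\begin{equation*}
H(p)\leq11\Phi\log\frac{en}{11\Phi}\leq\Lambda .
\end{equation*}
Otherwise, $y=n/\Phi$ lies between 2 and 22. On this interval $y\leq11\log y$, so $H(p)\leq n=y\Phi\leq\Lambda$.
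\end{proof}

In its own basis, then, a weakly entangled state resembles a W state: it is a superposition of a few excitations over a vacuum. The logarithm in $\Lambda$ is the price of saying where the excitations are. The W states themselves show that it cannot be avoided. We write $e_i$ for the basis vector with a single 1, in position $i$, and $W_b=b^{-1/2}\sum_{i=1}^be_i$.

\begin{prop}[Optimality]\label{prop:tight}
Let $\psi=W_b^{\otimes m}$, on $n=bm$ qubits, with $b\geq2$. Then $m/2\leq\Phi\leq m$, and every tree, in every order, has
\begin{equation*}
H(p)\geq\tfrac18\,\Phi\log(n/\Phi).
\end{equation*}
\end{prop}
\begin{proof}
The quantity $\Phi$ is additive on products, and $\Phi(W_b)$ is the average of $h(|Q|/b)$. As $4t(1-t)\leq h(t)\leq1$, it lies between $1-1/b$ and 1.

Along any tree, the state remains a product over the $m$ blocks. When $r$ qubits of a block are left, the block is in a state
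\begin{equation*}
\alpha\ket{0\ldots0}+\beta(e_1+\cdots+e_r).
\end{equation*}
The number $a=|\beta|^2\leq1/r$ depends on the outcomes. Its mean is $1/b$, since it is the probability of finding a given unmeasured qubit in $\ket1$.

The next qubit of the block has determinant $\Delta=(r-1)a^2\leq1/r$. For eigenvalues $\lambda$ and $1-\lambda$, we have $h(\lambda)\geq\Delta\log(1/\Delta)$. So the expected entropy of this qubit is at least
\begin{equation*}
(r-1)\,\Ex[a^2]\log r\geq(r-1)\,b^{-2}\log r .
\end{equation*}
By concavity, $\log r\geq\frac{r-1}{b-1}\log b$. Summing over $r$ and over the blocks, (\ref{eq:chain}) gives
\begin{equation*}
H(p)\geq m\,\frac{2b-1}{6b}\log b\geq\frac m4\log b .
\end{equation*}
To conclude, observe that $\Phi\leq m$, and that $\log(n/\Phi)\leq\log 2b\leq2\log b$.
\end{proof}

We can now give the ZW calculus a normal form whose size depends on entanglement, at the price of an approximation. We use the calculus with complex coefficients \cite{hnw}.

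\begin{cor}\label{cor:diagram}
For $0<\varepsilon<1$, every $n$-qubit pure state has squared overlap at least $1-\varepsilon$ with a superposition of at most $(n+1)^{11\Phi/\varepsilon}$ orthogonal product states. This superposition has a ZW diagram with $O\big(n(n+1)^{11\Phi/\varepsilon}\big)$ vertices.
\end{cor}
\begin{proof}
Keep the leaves with $|x|\leq11\Phi/\varepsilon$. By Markov's inequality, they carry probability at least $1-\varepsilon$, and there are at most $(n+1)^{11\Phi/\varepsilon}$ of them.

The diagram is built as in \cite{zw}. A black vertex selects exactly one of the leaves. On each of its branches, a weight supplies the coefficient, and a white vertex copies the selection bit onto $n$ wires. On the $j$th of these, we insert the map that fixes $\ket0$, and sends $\ket1$ to the $j$th factor of the leaf; like every $2\times2$ matrix, it has a diagram of constant size. For each $j$, the $j$th wires of all branches are then multiplied in the black monoid. Its unit is $\ket0$, so only the selected leaf contributes.
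\end{proof}

\section{Conversion rates}

\begin{thm}[Cost]\label{thm:cost}
Every $n$-qubit pure state satisfies
\begin{equation*}
\Phi\leq\max_QS(Q)\leq\Cost(\psi)\leq\Lambda .
\end{equation*}
Moreover, for $0<\varepsilon<1$, a state with squared overlap at least $1-\varepsilon$ with a single copy of $\psi$ can be prepared from $\lceil\Lambda/\varepsilon\rceil$ GHZ states.
\end{thm}
\begin{proof}
The lower bounds are (\ref{eq:cuts}). For the upper bound, expand $\psi^{\otimes N}$ in the products of the leaves of the normal form. For any $\eta>0$, all but a vanishing part of its weight lies on the at most $2^{N(H(p)+\eta)}$ typical words of $p^{\otimes N}$.

The proof of Rule~\ref{rul:unwind} applies to this truncated state: the parties prepare the superposition of the typical words, each holding a copy of the word, and unwind the $N$ letters separately. Hence $\Cost(\psi)\leq H(p)\leq\Lambda$.

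For a single copy, keep the leaves with $p_x\geq2^{-\Lambda/\varepsilon}$. There are at most $2^{\Lambda/\varepsilon}$ of them. By Markov's inequality, applied to $-\log p_x$, they carry probability at least $1-\varepsilon$. The claim follows from Rule~\ref{rul:unwind}.
\end{proof}

The normal form also helps in the other direction. One party collects a random set of qubits, which is cheap by (\ref{eq:chain}), and measures them along the tree. Every qubit left out is then nearly pure, on average, so it must be well correlated with the outcome.

\begin{thm}[Yield]\label{thm:yield}
Every $n$-qubit pure state with $\mu>0$ satisfies
\begin{equation*}
\frac{\mu^2}{6\Lambda}\leq\Dist(\psi)\leq\mu .
\end{equation*}
\end{thm}
\begin{proof}
The upper bound is (\ref{eq:cuts}). Let $m=n-1$. For each ordering $\pi(1),\ldots,\pi(m)$ of the parties $2,\ldots,n$, take the normal form in the order $1,\pi(1),\ldots,\pi(m)$. The trees of two orders agree on any common initial segment.

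Let $c_t(\pi)$ be the expected entropy of the qubit $\pi(t)$, given the outcomes of the earlier qubits. By (\ref{eq:chain}) and Theorem~\ref{thm:normal},
\begin{equation}\label{eq:ct}
\textstyle\sum_{t=1}^mc_t(\pi)\leq\Lambda .
\end{equation}

Take $\psi$ at rate 1, and divide the copies equally among the labels $(\pi,\ell)$, with $0\leq\ell<m$. Expectations below are over a uniformly random label.

On the copies labelled $(\pi,\ell)$, the parties $\pi(1),\ldots,\pi(\ell)$ merge their qubits to party 1, in this order. The conditional entropy of $\pi(t)$, given the earlier qubits, is at most its conditional entropy given a measurement of them, which is $c_t(\pi)$. So, by (\ref{eq:ct}), the merging uses EPR pairs at total rate at most $\Lambda$.

Party 1 can now perform the first $\ell+1$ levels of the tree as one local measurement, with outcome $X$. For $i\neq1$, let $\mathbf{1}_i$ indicate that party $i$ still has its qubit, and put
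\begin{equation*}
r_i:=\Ex\big[\mathbf{1}_i\,S(\{i\}\,|\,X)\big].
\end{equation*}
Since $\Ex[\mathbf{1}_i]=(m+1)/(2m)\geq1/2$, the measurement carries, on average, information
\begin{equation*}
\Ex[\mathbf{1}_i]\,S(\{i\})-r_i\geq\mu/2-r_i
\end{equation*}
about party $i$. Given $\ell$ and $\pi(1),\ldots,\pi(\ell)$, the party $\pi(\ell+1)$ is uniform among the $m-\ell$ remaining ones. Therefore
\begin{equation*}
\sum_{i\neq1}r_i=\Ex\big[(m-\ell)\,c_{\ell+1}(\pi)\big]\leq\Ex\sum_{t=1}^mc_t(\pi)\leq\Lambda .
\end{equation*}

Supply EPR pairs between parties 1 and $i$ at rate $r_i$, for each $i$, to be measured by party 1 in the computational basis. This brings the information about every party up to at least $\mu/2$. Rule~\ref{rul:harvest}, applied to all these states together, gives GHZ states at rate $\mu/2$.

We have used EPR pairs at total rate at most $2\Lambda$. By assistance, they can be obtained from $\psi$ at rate $2\Lambda/\mu$. As $\mu\leq\Lambda$ by Theorem~\ref{thm:cost},
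\begin{equation*}
\Dist(\psi)\geq\frac{\mu/2}{1+2\Lambda/\mu}\geq\frac{\mu^2}{6\Lambda}. \qedhere
\end{equation*}
\end{proof}

\begin{remark}
If $\mu$ is bounded below by a constant, and $\Phi$ is polylogarithmic in $n$, both conversions between $\psi$ and GHZ are thus possible with a polylogarithmic loss. For such states, combing only gives a yield of order $1/n$. For highly entangled states, the combing bound is the better one.
\end{remark}

For the W state, $\mu=h(1/n)$ is small, and Theorem~\ref{thm:yield} is weak. Here it is better to measure no qubit completely, and to apply Rule~\ref{rul:harvest} to a long sequence of weak measurements.

\begin{thm}[W to GHZ]\label{thm:w}
For all $n\geq2$,
\begin{equation*}
\frac n{2(n-1)}\,h(1/n)\leq\Dist(W_n)\leq h(1/n).
\end{equation*}
In particular, $\Dist(W_3)\geq\frac34h(1/3)>0.688$.
\end{thm}
\begin{proof}
The upper bound is (\ref{eq:cuts}). For weights $a_i\geq0$ with sum at most 1, let
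\begin{equation*}
w(a):=\sqrt{1-\textstyle\sum_ia_i}\;\ket{0\ldots0}+\sum_i\sqrt{a_i}\,e_i .
\end{equation*}
Its $i$th qubit has determinant $\Delta_i=a_i\sum_{l\neq i}a_l$. The entropy of a qubit with determinant $\Delta$ is
\begin{equation*}
s(\Delta)=\int_0^\infty\log\Big(1+\frac\Delta{t(1+t)}\Big)\,dt ,
\end{equation*}
as one checks by factoring $t^2+t+\Delta$ over the eigenvalues. So $s$ is increasing and concave, and $s'(\Delta)=O(\log(1/\Delta))$ near 0.

For $0\leq\varepsilon\leq1$, consider the measurement
\begin{equation*}
K_\pm=\tfrac1{\sqrt2}\big(\ketbra00\pm i\sqrt\varepsilon\,\ketbra01+\sqrt{1-\varepsilon}\,\ketbra11\big)
\end{equation*}
on the $j$th qubit of $w(a)$. It adds the imaginary number $\pm i\sqrt{\varepsilon a_j}$ to the real amplitude of $\ket{0\ldots0}$. Hence both outcomes have probability $1/2$. Up to local phases, both leave the state $w(a')$, where $a_j'=(1-\varepsilon)a_j$ and the other weights are unchanged.

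Let $\eta=1/(nL)$, for a large integer $L$. Suppose that all weights are equal to some $\alpha\in\{\eta,2\eta,\ldots,1/n\}$, and let the parties lower their weights to $\alpha-\eta$, one after another. In the turn of party $j$, each $\Delta_i$ with $i\neq j$ falls by at least $(\alpha-\eta)\eta$, from a value that is at most $(n-1)\alpha^2$. By concavity,
\begin{equation*}
\chi(\{i\})\geq(\alpha-\eta)\,\eta\,s'\big((n-1)\alpha^2\big).
\end{equation*}
By Rule~\ref{rul:harvest}, each of the $n$ turns gives GHZ states at this rate, and leaves the next state at rate 1.

Start from $W_n$, where $\alpha=1/n$, and continue until $\alpha=0$. As $L\to\infty$, the total rate tends to
\begin{equation*}
n\int_0^{1/n}\!\alpha\,s'\big((n-1)\alpha^2\big)\,d\alpha=\frac n{2(n-1)}\,s\Big(\frac{n-1}{n^2}\Big),
\end{equation*}
and the last value of $s$ is $h(1/n)$.
\end{proof}

\begin{remark}
Thus $\Dist(W_n)=\Theta(\log n/n)$. For comparison, the bound of \cite{vc} in the computational basis is $\log\frac n{n-1}=O(1/n)$.

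Weak measurements on W states go back to Fortescue and Lo \cite{fl}, who used them to obtain EPR pairs between random parties. Deterministic conversions among the states $w(a)$ were studied by K{\i}nta\c{s} and Turgut \cite{kt}. Measuring the quadrature orthogonal to the current amplitude is the idea of Wiseman's adaptive phase measurement \cite{wiseman}. What is added here is to harvest GHZ states at every step.
\end{remark}

\section{Conclusions and outlook}

We set out to find a normal form for multi-qubit states whose size reflects their entanglement. The one that we obtained is computed qubit by qubit, in any order, by choosing among four bases. Its entropy is within a logarithmic factor of the average entanglement across a cut, and this factor is necessary. It gives a preparation of the state from GHZ states, a distillation protocol, and a ZW diagram, all with bounds that only involve bipartite entropies.

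We have not determined the exact rates, and several questions remain.

Proposition~\ref{prop:tight} shows that the logarithm is needed in the normal form, but not that it is needed in the cost, since a protocol does not have to follow a tree. We do not know whether $\Cost(\psi)=O(\Phi)$ for all qubit states.

Lemma~\ref{lem:comp} uses the fact that a qubit has only two levels. It would be interesting to know whether the cost under LOCC is within a polylogarithmic factor of the cut entropies for parties of arbitrary dimension, with no dependence on that dimension.

Finally, the rate of Theorem~\ref{thm:w} is that of a complete graph of EPR pairs with the same one-party entropies as $W_n$, used by packing spanning trees. We do not know whether it is optimal. If it is, then the two states from which the ZW calculus is built have an exchange rate in closed form, and the factor of two in Theorem~\ref{thm:w} belongs to the upper bound.

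\end{document}
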